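\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Low Mach number limit for a rigid body with Navier slip]{Low Mach number limit for a rigid body in a compressible fluid with Navier slip: the acoustic radiation force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the low Mach number limit for a rigid body that moves freely in a bounded container filled with a viscous isentropic gas. Navier-slip conditions hold on the body and on the wall, and the initial data are ill-prepared. We prove that the limit is in general not the incompressible fluid--rigid body system: sound waves persist and exert a force of order one on the body. We identify this force for arbitrary finite energy weak solutions with $\gamma>3/2$, up to collision. Away from resonances and crossings of frequencies, the energy of each acoustic mode obeys a damped adiabatic law, which closes the limit system.
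\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain that contains a gas and a rigid body. The shape of the body is a smooth bounded domain $\B_0$ with connected exterior. A position of the body is an orientation preserving isometry $q$ of $\R^3$. We write $\B=q(\B_0)$ and $\F=\Omega\setminus\overline{\B}$, and we let $\mathcal Q$ be the set of positions with $\overline\B\subset\Omega$. At Mach number $\e$, the density $\rho$ and the velocity $u$ of the gas and the motion of the body satisfy
\begin{align}
\partial_t\rho+\dv(\rho u)&=0 &&\text{in }\F(t),\label{s1}\\
\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv\mathbb T(u)+\e^{-2}\nabla p(\rho)&=0&&\text{in }\F(t),\\
mh''&=-\int_{\partial\B(t)}\big(\mathbb T(u)-\e^{-2}p(\rho)\mathbb I\big)\nu,\\
(J\varpi)'&=-\int_{\partial\B(t)}(x-h)\times\big(\mathbb T(u)-\e^{-2}p(\rho)\mathbb I\big)\nu,
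\end{align}
with the Navier-slip conditions
\begin{align}
(u-U_\B)\cdot\nu=0,\qquad \big(\mathbb T(u)\nu+\alpha(u-U_\B)\big)\times\nu&=0&&\text{on }\partial\B(t),\\
u\cdot\nu=0,\qquad \big(\mathbb T(u)\nu+\alpha u\big)\times\nu&=0&&\text{on }\partial\Omega,
\end{align}
and the initial conditions
\begin{equation}\label{data}
q(0)=q_0\in\mathcal Q,\qquad \rho(0)=1+\e r_0,\qquad u(0)=u_0,\qquad U_\B(0)=U_{0,\B}.
\end{equation}
Here $\nu$ is the unit normal pointing out of the fluid and $\alpha>0$. The body has a density $\rho_\B$, which it carries along and which is bounded above and below by positive constants. Its mass, centre of mass, inertia matrix and angular velocity are $m$, $h$, $J$ and $\varpi$. Its velocity field is $U_\B=h'+\varpi\times(x-h)$. The constitutive laws are
\[
p(\rho)=\frac{\rho^\gamma}{\gamma},\quad\gamma>\frac32,\qquad
\mathbb T(u)=\mu_\F(\nabla u+\nabla u^\top)+\lambda_\F\dv u\,\mathbb I,\quad \mu_\F>0,\quad 3\lambda_\F+2\mu_\F>0 .
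\]
We assume that $r_0$ is bounded with mean zero and that $u_0\in L^2$. We do not assume $r_0=0$ or $\dv u_0=0$, so the data are ill-prepared. Our aim is to describe the limit $\e\to0$.

\subsection{Weak formulation}
As in \cite{GVH,NRRS}, the fluid part and the solid part of a vector field are kept apart. A capital letter $\Phi$ denotes a field on $\Omega$, the small letter $\phi$ its restriction to $\F$, and $\Phi_\B$ its restriction to $\B$. Derivatives of $\Phi$ are taken in $\F$ and in $\B$ separately. Let $\mathcal R$ be the six-dimensional space of rigid velocity fields. For $q\in\mathcal Q$ we set
\begin{gather*}
\la V,\Phi\ra=\int_\F v\cdot\phi+\int_\B\rho_\B V_\B\cdot\Phi_\B,\qquad \|V\|^2=\la V,V\ra,\qquad
\mathbb H_q=\{V\in L^2(\Omega;\R^3): V_\B\in\mathcal R\},\\
\mathbb V_q=\{V\in\mathbb H_q:\ v\in H^1(\F),\ v\cdot\nu=V_\B\cdot\nu\text{ on }\partial\B,\ v\cdot\nu=0\text{ on }\partial\Omega\},\\
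b(V,\Phi)=\int_\F\mathbb T(v):\nabla\phi+\alpha\int_{\partial\Omega}v\cdot\phi+\alpha\int_{\partial\B}(v-V_\B)\cdot(\phi-\Phi_\B).
\end{gather*}
For scalars, $\|\cdot\|$ is the $L^2$ norm. A field $V\in\mathbb H_q$ is \emph{solenoidal} if $\int_\Omega V\cdot\nabla\psi=0$ for all $\psi\in H^1(\Omega)$. For $V\in\mathbb V_q$ this means $\dv v=0$.

A scalar test function is a function that lies in $W^{1,\infty}(0,T;C^k(\overline\Omega))$ for every $k$. Given a Lipschitz path $q$, a vector test function is a field with $\Phi(t)\in\mathbb V_{q(t)}$ and $\Phi_\B\in W^{1,\infty}(0,T;\mathcal R)$, such that the components of $\phi$ are restrictions of scalar test functions. Its tangential part may jump across $\partial\B(t)$. We also put
\[
\mathcal H(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)},\qquad\text{so that}\qquad p(\rho)=p(1)+(\rho-1)+(\gamma-1)\mathcal H(\rho).
\]

\begin{defin}\label{def}
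A triple $(q,\rho,U)$ is a finite energy weak solution of \eqref{s1}--\eqref{data} on $[0,T]$ if the following holds.
\begin{itemize}
\item The path $q:[0,T]\to\mathcal Q$ is Lipschitz, $q(0)=q_0$ and $\partial_tq=U_\B\circ q$. Moreover $\rho\ge0$, and $U(t)\in\mathbb V_{q(t)}$ for a.e.\ $t$.
\item For $\beta(\rho)=\rho$, and for every $\beta\in C^1([0,\infty))$ that is constant for large $\rho$, all scalar test functions satisfy
\begin{equation}\label{cont}
\frac{d}{dt}\int_\F\beta(\rho)\psi=\int_\F\beta(\rho)(\partial_t\psi+u\cdot\nabla\psi)+\int_\F\big(\beta(\rho)-\rho\beta'(\rho)\big)\psi\dv u .
\end{equation}
\item Let $M=\rho u$ in $\F$ and $M=U_\B$ in $\B$. All vector test functions satisfy
\begin{equation}\label{mom}
\frac{d}{dt}\la M,\Phi\ra=\la M,(\partial_t+U\cdot\nabla)\Phi\ra+\e^{-2}\int_\F p(\rho)\dv\phi-b(U,\Phi).
\end{equation}
\item For a.e.\ $t$,
\begin{equation}\label{energy}
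\frac12\la M,U\ra(t)+\e^{-2}\int_{\F(t)}\mathcal H(\rho)+\int_0^tb(U,U)\le \frac12\la M,U\ra(0)+\e^{-2}\int_{\F(0)}\mathcal H(1+\e r_0).
\end{equation}
\end{itemize}
The identities \eqref{cont} and \eqref{mom} hold in $\mathcal D'([0,T))$, with initial values given by \eqref{data}.
\end{defin}

As $\e\to0$, the right-hand side of \eqref{energy} tends to $\mathcal E_0=\frac12\|r_0\|^2+\frac12\|U_0\|^2$.

\begin{remark}
Ne\v{c}asov\'a, Ramaswamy, Roy and Schl\"omerkemper \cite{NRRS} construct finite energy weak solutions for $\gamma>3/2$, up to collision, by a penalization method. Inequality \eqref{energy} is their energy inequality minus multiples of the conserved mass and volume. It bounds the speed of the body independently of $\e$. Hence the body stays away from the wall on a time interval that does not depend on $\e$.

In \cite{NRRS} the test functions are written as smooth in time. Since $\partial\B(t)$ moves only in a Lipschitz way, matching the normal components calls for Lipschitz dependence on $t$, and the construction in \cite[Proposition 5.1]{NRRS} uses only one time derivative. We have made this part of the definition. We prove no existence theorem here. Our results apply to every family of solutions in the sense of Definition \ref{def}.
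\end{remark}

We next describe the sound waves of the coupled system; eigenvalue problems of this type are classical \cite{CPV}. For $\psi\in H^1(\F)$, define $G\psi\in\mathbb H_q$ by
\begin{equation}\label{G}
\la G\psi,\Phi\ra=\int_\F\nabla\psi\cdot\phi-\int_{\partial\B}\psi\,\Phi_\B\cdot\nu=\int_\Omega\nabla\psi\cdot\Phi\qquad\text{for all }\Phi\in\mathbb H_q .
\end{equation}
The last integral uses any $H^1$ extension of $\psi$. Thus $G\psi=\nabla\psi$ in the fluid, and the solenoidal fields form the orthogonal complement of the range of $G$. The form $\|G\psi\|^2$ defines a self-adjoint operator on $L^2(\F)$ with compact resolvent, whose kernel consists of the constants. Let $0<\omega_1^2\le\omega_2^2\le\dots$ be its other eigenvalues, with real orthonormal eigenfunctions $\psi_k$, and put $\omega_0=0$. The $\psi_k$ are smooth and solve
\[
-\Delta\psi_k=\omega_k^2\psi_k\ \text{ in }\F,\qquad \partial_\nu\psi_k=(G\psi_k)_\B\cdot\nu\ \text{ on }\partial\B,\qquad\partial_\nu\psi_k=0\ \text{ on }\partial\Omega .
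\]
The fields $W_k=G\psi_k/\omega_k$ belong to $\mathbb V_q$ and form an orthonormal basis of the range of $G$. We call $(\psi_k,W_k)$ a \emph{mode}. Its \emph{radiation force} and its \emph{damping rate} are
\begin{equation}\label{R}
R_k(\zeta)=\int_{\partial\B}\Big[\frac12\big(\psi_k^2-|w_k|^2\big)\zeta\cdot\nu+(w_k\cdot\nu)(w_k\cdot\zeta)\Big]\quad(\zeta\in\mathcal R),\qquad d_k=b(W_k,W_k).
\end{equation}
All these objects depend on $q$. For $\zeta\in\mathcal R$, let $D_\zeta$ be the derivative with respect to $q$ when the body moves with velocity field $\zeta$. We show in Lemma \ref{ident} that
\begin{equation}\label{had}
R_k(\zeta)=-D_\zeta\log\omega_k\qquad\text{whenever $\omega_k$ is simple.}
\end{equation}
A set of indices $K=\{j,\dots,N\}$ is \emph{isolated} at $q$ if $\omega_{j-1}<\omega_j$ and $\omega_N<\omega_{N+1}$. It is \emph{resonant} at $q$ if $\omega_k=\omega_l+\omega_n$ or $\omega_k=|\omega_l-\omega_n|$ for some $k\in K$ and $l,n\ge1$.

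\subsection{Discussion and main result}
For a fluid without a body, the low Mach number limit of weak solutions is well understood. Lions and Masmoudi \cite{LM} proved convergence to Leray solutions for ill-prepared data. In the whole space the sound disperses \cite{DG}, and a no-slip wall generically absorbs it in a boundary layer \cite{DGLM}. Slip walls let the waves persist. The limit is still the incompressible Navier--Stokes system, because the mean Reynolds stress of the waves is a gradient and disappears into the pressure; see \cite{FN}. The same conclusion holds when the boundary moves in a prescribed way \cite{FKNNS,FKMN}.

When the fluid drives a body, the pressure can no longer be discarded. With Navier slip, weak solutions are due to G\'erard-Varet and Hillairet \cite{GVH} in the incompressible case and to \cite{NRRS} in the compressible case. Local strong solutions are treated in \cite{BDN}, and vanishing viscosity limits in \cite{LW,Euler}. Low Mach number limits are known for a body whose size tends to zero \cite{FRZ}, and for an elastic shell with well-prepared data \cite{LMN}. We know of no result for a free body of fixed size with ill-prepared data. The question is whether the incompressible system of \cite{GVH} is still the limit. We show that it is not, and we determine the missing term.

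That sound pushes obstacles is well known in physics. Formulas such as \eqref{R} go back to the formal second order expansions of King \cite{King} and Gor'kov \cite{Gorkov}, and the link between radiation pressure and a change of frequency goes back to Rayleigh \cite{Ray}. Forces produced by fast oscillations were analysed rigorously for finite dimensional Hamiltonian systems in \cite{Takens,BS}. M\'etivier and Schochet \cite{MS} studied related averaging problems, motivated by the non-isentropic Euler equations. Our contribution is to derive the force from the compressible Navier--Stokes equations, for large weak solutions and a freely moving body.

Our treatment of test functions resembles that in \cite[Proposition 5.1]{NRRS}, which builds on \cite{GVH}. There, a test function that slips along the limit body is carried to each approximate body by an isometry. It is then made divergence free in the region where the pressure is not under control. In \cite{NRRS} that region is the penalized solid. Here it is the fluid, where the pressure carries the factor $\e^{-2}$. The main points of the proof are the following.
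\begin{itemize}
\item A fitted test function does not see the pressure, but its time derivative contains the velocity of the body. This velocity oscillates with amplitude of order one, in phase with the gas. The resulting term combines with the Reynolds stress to give exactly \eqref{R}; see Lemma \ref{ident}.
\item The frequencies depend on the unknown position and may cross, so the oscillations cannot be filtered by a fixed group. We describe them by a Young measure and prove that it is invariant under the acoustic flow of the current position. For ordinary differential equations this device is due to Artstein and Vigodner \cite{AV}.
\item Viscosity gives no direct compactness for $(\rho-1)/\e$. To follow the energy of a mode, we must exclude that potential energy is stored at small scales or in nearly empty bubbles. This is done in Proposition \ref{pot}.
\end{itemize}

\begin{theorem}\label{main}
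Let $(q_\e,\rho_\e,U_\e)$ be finite energy weak solutions of \eqref{s1}--\eqref{data} on $[0,T]$, for a sequence $\e\to0$. Assume that $\operatorname{dist}(\B_\e(t),\partial\Omega)\ge\sigma>0$ for all $t$ and $\e$. Then, along a subsequence,
\[
q_\e\to q\ \text{ uniformly},\qquad \|\rho_\e-1\|_{L^\infty_tL^\gamma_x}\to0,\qquad U_\e\rightharpoonup U\ \text{ weakly in }L^2((0,T)\times\Omega).
\]
The field $U$ is solenoidal and weakly continuous in time, $U(t)\in\mathbb V_{q(t)}$ for a.e.\ $t$, and $\partial_tq=U_\B\circ q$. Its initial value is the orthogonal projection of $U_0$ onto the solenoidal fields. For a.e.\ $t$ there are a choice of the modes at $q(t)$ and numbers $E_k(t)\ge0$ with the following properties.
\begin{enumerate}
\item Every solenoidal test function satisfies
\begin{equation}\label{limit}
\frac{d}{dt}\la U,\Phi\ra=\la U,(\partial_t+U\cdot\nabla)\Phi\ra-b(U,\Phi)+\sum_{k\ge1}E_k\,R_k(\Phi_\B).
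\end{equation}
\item For a.e.\ $t$,
\begin{equation}\label{limen}
\frac12\|U(t)\|^2+\sum_{k\ge1}E_k(t)+\int_0^t\Big(b(U,U)+\sum_{k\ge1}d_kE_k\Big)\le\mathcal E_0 .
\end{equation}
\item Let $K$ be isolated at $q(t)$ for all $t$ in a closed interval $I$. Then $E_K=\sum_{k\in K}E_k$ is Lipschitz on $I$, and
\begin{equation}\label{law}
E_K'=-\sum_{k\in K}\big(R_k(U_\B)+d_k\big)E_k+\Theta_K .
\end{equation}
The function $\Theta_K$ is bounded, and it vanishes at a.e.\ time at which $K$ is not resonant. If $0\in I$, then $E_K(0)=\frac12\sum_{k\in K}\big[(\int_\F r_0\psi_k)^2+\la U_0,W_k\ra^2\big]$.
\end{enumerate}
\end{theorem}

Without its last term, \eqref{limit} is the incompressible system of \cite{GVH}. Suppose that all frequencies stay simple along the limit path and that the resonant times have measure zero. By \eqref{had} and \eqref{law}, we then have $(E_k/\omega_k)'=-d_kE_k/\omega_k$. So \eqref{limit} is a closed system for $(q,U)$, with the force
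\begin{equation}\label{closed}
\sum_kE_kR_k(\zeta)=-\sum_k\frac{E_k(0)}{\omega_k(q_0)}\exp\Big(-\int_0^td_k(q(s))\,ds\Big)\,D_\zeta\omega_k(q(t)).
\end{equation}
We do not claim \eqref{closed} for every path. At resonant times we do not express $\Theta_K$ in terms of the $E_k$, and at a crossing we do not determine how the modes involved share their energy. Theorem \ref{main} and the next theorem need no non-resonance assumption.

For $\zeta\in\mathcal R$, let $\Psi_\zeta$ be harmonic in $\F(0)$, with $\partial_\nu\Psi_\zeta=\zeta\cdot\nu$ on $\partial\B(0)$ and $\partial_\nu\Psi_\zeta=0$ on $\partial\Omega$. The inertia of the body, including its added mass, is the positive definite form
\[
\mathcal M(\zeta,\zeta')=\int_{\B(0)}\rho_\B\,\zeta\cdot\zeta'+\int_{\F(0)}\nabla\Psi_\zeta\cdot\nabla\Psi_{\zeta'} .
\]

\begin{theorem}\label{fail}
Let $\omega_k(q_0)$ be simple, let $U_0=0$, and let $r_0=\sqrt{2\mathcal E_0}\,\psi_k$ with $\mathcal E_0>0$. Then every limit in Theorem \ref{main} satisfies $U(0)=0$ and
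\begin{equation}\label{acc}
\mathcal M(U_\B(t),\zeta)=-t\,\mathcal E_0\,D_\zeta\log\omega_k(q_0)+O(t^{5/4})\qquad\text{as }t\to0,\text{ for all }\zeta\in\mathcal R .
\end{equation}
Suppose that the first positive Neumann eigenvalue of $\Omega$ is simple and that the body is a sufficiently small ball with $\rho_\B=1$. Then there are positions $q_0$ at which $\omega_1$ is simple and $D\omega_1(q_0)\ne0$. For these positions and $k=1$, the limit body starts to move, although the only finite energy solution of the incompressible system with $U(0)=0$ is the state of rest.
\end{theorem}

The assumption on $\Omega$ holds for generic smooth domains \cite{Henry}.

The paper is organized as follows. In Section \ref{sec2} we state three intermediate results on the oscillations. Section \ref{sec3} constructs the fitted test functions and proves the identities behind \eqref{R}. The intermediate results are proved in Section \ref{sec4}, and the two theorems in Section \ref{sec5}.

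\section{Oscillating solutions}\label{sec2}

From now on $(q_\e,\rho_\e,U_\e)$ is as in Theorem \ref{main}. Spatial norms of fluid quantities are taken over the current fluid domain. The paths $q_\e$ are uniformly Lipschitz and stay in a compact set $\mathcal K\subset\mathcal Q$, so we may assume that $q_\e\to q$ uniformly. Since $\F$ is connected, Korn's inequality gives
\begin{equation}\label{korn}
b(V,V)\ge c\big(\|v\|_{H^1(\F)}^2+|V_\B|^2\big)\qquad\text{for all }V\in\mathbb V_q,\ q\in\mathcal K .
\end{equation}
Hence $u_\e$ is bounded in $L^2_tH^1_x$ and in $L^2_tL^6_x$. The function $\mathcal H(\rho)$ is comparable to $|\rho-1|^2$ for $\rho\le2$ and to $\rho^\gamma$ for $\rho\ge2$. Since $\gamma>3/2$, it follows that
\begin{equation}\label{small}
\rho_\e-1\to0\ \text{ in }L^\infty_tL^\gamma_x,\qquad(\rho_\e-1)u_\e\to0\ \text{ in }L^2_tL^{6/5}_x,\qquad(\rho_\e-1)|u_\e|^2\to0\ \text{ in }L^1_tL^1_x .
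\end{equation}
In particular, $t\mapsto\|U_\e(t)\|^2$ is equi-integrable.

Put $r_\e=(\rho_\e-1)/\e$ and $\mathcal O_\e=\{|\rho_\e-1|>\sqrt\e\}$. Let $\hat r_\e$ equal $r_\e$ in $\F_\e\setminus\mathcal O_\e$ and zero in the rest of $\Omega$. On $\mathcal O_\e$ we have $|\rho_\e-1|\le C\e^{-1/2}\mathcal H(\rho_\e)$. Therefore
\begin{equation}\label{ess}
\hat r_\e\ \text{ is bounded in }L^\infty_tL^2_x,\qquad r_\e-\hat r_\e\to0\ \text{ in }L^\infty_tL^1_x .
\end{equation}

The first result says that the potential energy is carried by waves of moderate length.

\begin{proposition}\label{pot}
We have $\e^{-2}\mathcal H(\rho_\e)-\frac12\hat r_\e^2\to0$ in $L^1_tL^1_x$. Moreover, for each $\delta>0$ there is a compact subset of $L^2(\Omega)$ that, for every $\e$, contains $\hat r_\e(t)$ for all $t$ outside a set of measure $\delta$.
\end{proposition}

This allows us to describe the limit by probability measures on the energy space. Let
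\[
\Sigma_L=\{(q,V):\ q\in\mathcal K,\ V\in\mathbb V_q,\ b(V,V)\le L\}\subset\mathcal K\times L^2(\Omega;\R^3).
\]

\begin{proposition}\label{young}
Along a subsequence, there is a measurable family of probability measures $\mathbb P_t$ on pairs $(r,V)\in L^2(\Omega)\times L^2(\Omega;\R^3)$, with expectations $\E_t$, such that
\begin{equation}\label{Y}
f(q_\e,\hat r_\e,U_\e)\rightharpoonup\E_t f(q(t),r,V)\qquad\text{weakly in }L^1(0,T).
\end{equation}
This holds whenever $f$ is continuous on $\{(q,V)\in\Sigma_L\}$ for every $L$ and the left-hand side is equi-integrable. For a.e.\ $t$, the following holds $\mathbb P_t$-almost surely: $V\in\mathbb V_{q(t)}$, the function $r$ vanishes in $\B(t)$ and has mean zero, and $\|r\|^2+\|V\|^2\le2\mathcal E_0$. Moreover, for a.e.\ $t$,
\begin{equation}\label{Yen}
\frac12\E_t\big(\|r\|^2+\|V\|^2\big)+\int_0^t\E_s\,b(V,V)\,ds\le\mathcal E_0 .
\end{equation}
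\end{proposition}

The third result gives the structure of $\mathbb P_t$.

\begin{proposition}\label{struct}
For a.e.\ $t$, the field $U(t)=\E_tV$ is solenoidal. In terms of the modes at $q(t)$, we have almost surely
\[
r=\sum_k\xi_k\psi_k,\qquad V=U(t)+V',\qquad V'=\sum_k\eta_kW_k .
\]
The modes can be chosen so that, for some numbers $E_k(t)\ge0$,
\begin{equation}\label{cov}
\E_t\xi_k=\E_t\eta_k=0,\qquad\E_t\xi_k\xi_l=\E_t\eta_k\eta_l=E_k(t)\,\delta_{kl}.
\end{equation}
A product of three of the variables $\xi,\eta$ with indices $k,l,n$ has mean zero unless $\omega_k\pm\omega_l\pm\omega_n=0$ for some choice of signs.
\end{proposition}

\section{Fitted test functions and the motion of the body}\label{sec3}

We first move test functions from one position of the body to another. Near the body the map is the isometry used in \cite{GVH,NRRS}. It is extended by the volume preserving construction of Inoue and Wakimoto \cite{IW}.

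\begin{lemma}\label{fit}
Let $q_*\in\mathcal Q$. For $q$ near $q_*$ there are volume preserving diffeomorphisms $X_q$ of $\overline\Omega$, smooth in $q$, such that $X_{q_*}=\mathrm{id}$, $X_q=\mathrm{id}$ near $\partial\Omega$, and $X_q=q\circ q_*^{-1}$ near $\overline{\B_*}$. The map
\[
T_q\Phi=(\nabla X_q\,\Phi)\circ X_q^{-1}
\]
is an isomorphism from $\mathbb H_{q_*}$ to $\mathbb H_q$ and from $\mathbb V_{q_*}$ to $\mathbb V_q$. It preserves solenoidal fields, and $\dv T_q\phi=(\dv\phi)\circ X_q^{-1}$. Solenoidal fields in $\mathbb V_q$ with smooth fluid part can have any prescribed rigid part, and they are dense among the solenoidal fields of $\mathbb H_q$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{\B_*}$. For $\zeta(x)=a+c\times x$, put
\[
Y_\zeta=\operatorname{curl}\Big(\frac\chi2\big(a\times x-|x|^2c\big)\Big).
\]
This field is smooth, divergence free, compactly supported, and equal to $\zeta$ near $\overline{\B_*}$. Write $q\circ q_*^{-1}=\exp\zeta$ with $\zeta$ small, and let $X_q$ be the time-one flow of $Y_\zeta$. The properties of $T_q$ follow from $\det\nabla X_q=1$ and from the fact that $X_q$ is an isometry near $\partial\F_*$.

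The field $Y_\zeta$ has rigid part $\zeta$. If $V\in\mathbb H_{q_*}$ is solenoidal, then $V-Y_{V_\B}$ vanishes in $\B_*$ and is orthogonal to all gradients in $\F_*$. Hence it is an $L^2$ limit of divergence free fields in $C_c^\infty(\F_*)$.
\end{proof}

A \emph{smooth family} is a locally defined map $q\mapsto\Phi(q)\in\mathbb V_q$ whose rigid part is smooth in $q$ and whose fluid part is smooth in $(q,x)$ up to the boundary. An example is $T_q\Phi_*$ with $\phi_*$ smooth. For such a family we define
\[
\N(A,V;\Phi)=\big\la A,(D_{V_\B}+V\cdot\nabla)\Phi\big\ra ,
\]
where $D$ is taken at fixed $x$. This is a bounded bilinear form in $(A,V)\in\mathbb H_q\times\mathbb H_q$.

The interval $[0,T]$ is covered by finitely many intervals on which $q$, and $q_\e$ for small $\e$, stay in a compact part of one neighbourhood from Lemma \ref{fit}. We call them \emph{chart intervals}. On a chart interval, $\Phi(q_\e(t))$ is a test function for the $\e$-th solution, and \eqref{mom} becomes
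\begin{equation}\label{momfit}
\frac d{dt}\la M_\e,\Phi(q_\e)\ra=\N(M_\e,U_\e;\Phi)+\e^{-2}\int_{\F_\e}\big(p(\rho_\e)-p(1)\big)\dv\phi-b(U_\e,\Phi).
\end{equation}
Here we used that $\int_\F\dv\phi=0$ on $\mathbb V_q$.

\begin{lemma}\label{frame}
The frequencies $\omega_k$ are continuous in $q$. Let $K$ be isolated at $q_*$. Near $q_*$ there are smooth orthonormal families $(\psi_k(q))_{k\in K}$ and $(W_k(q))_{k\in K}$ that span the same spaces as the modes with index in $K$. There is also a smooth symmetric matrix $\mathsf A(q)$, with eigenvalues $(\omega_k)_{k\in K}$, such that
\[
G\psi_k=\sum_{l\in K}\mathsf A_{kl}W_l,\qquad\dv w_k=-\sum_{l\in K}\mathsf A_{kl}\psi_l .
\]
\end{lemma}

We call these families a \emph{frame}. After multiplication by a constant orthogonal matrix, a frame agrees at one given position with any given choice of modes.

\begin{proof}
Pulled back by $X_q$, the form $\|G\psi\|^2$ becomes $\int_{\F_*}\mathbb A_q\nabla\psi\cdot\nabla\psi$ plus a boundary term of finite rank that does not depend on $q$. The matrix $\mathbb A_q$ is smooth and uniformly elliptic. By perturbation theory \cite[Chapters VI and VII]{Kato} and elliptic regularity, the eigenvalues are continuous. For the same reason, the Riesz projection associated with $K$ is smooth in $q$ as a map from $L^2(\F_*)$ into every $H^s(\F_*)$.

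Apply this projection to a fixed basis and orthonormalize. This gives the $\psi_k$. Let $\mathsf A$ be the positive square root of the matrix $\la G\psi_k,G\psi_l\ra$, and put $W_k=\sum_l(\mathsf A^{-1})_{kl}G\psi_l$.
\end{proof}

The next lemma contains the cancellations on which the paper rests.

\begin{lemma}\label{ident}
Let $(\psi,W)$ be a mode at $q$, with frequency $\omega$ and radiation force $R$.
\begin{enumerate}
\item For every smooth solenoidal family $\Phi$, we have $\N(W,W;\Phi)=R(\Phi_\B)$. In particular, $|R_k(\zeta)|\le C|\zeta|$ uniformly in $k$ and in $q\in\mathcal K$.
\item If $(\psi,W)$ is the value at $q$ of a member of a frame, then every solenoidal $U\in\mathbb H_q$ satisfies
\[
\int_\F\psi\,D_{U_\B}\psi+\N(U,W;W)+\N(W,U;W)=-R(U_\B).
\]
\item If $\omega$ is simple, then \eqref{had} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend $\psi$ to a fixed smooth function on $\overline\Omega$. The identity $\int_\F\nabla\psi\cdot\phi+\int_\B\nabla\psi\cdot\Phi_\B=0$ holds at all nearby positions. We differentiate it in the direction $W_\B$. Since $D_{W_\B}\Phi\in\mathbb H_q$, we may use \eqref{G}. With $\nabla\psi=\omega w$ and $W_\B\cdot\nu=w\cdot\nu$, we obtain
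\[
\la W,D_{W_\B}\Phi\ra=-\int_{\partial\B}(w\cdot\nu)\,w\cdot(\phi-\Phi_\B).
\]
In the solid, $W_\B\cdot(W_\B\cdot\nabla)\Phi_\B=0$, because $\nabla\Phi_\B$ is skew. In the fluid, $w\dv w=-\frac12\nabla\psi^2$ and $(w\cdot\nabla)w=\frac12\nabla|w|^2$. Integrating by parts twice and using $\dv\phi=0$, we get
\[
\int_\F w\cdot(w\cdot\nabla)\phi=\int_{\partial\B}\Big[(w\cdot\nu)(w\cdot\phi)+\frac12\big(\psi^2-|w|^2\big)\Phi_\B\cdot\nu\Big].
\]
The sum of the two displays is $R(\Phi_\B)$. The uniform bound follows from $\|W_k\|=1$ and Lemma \ref{fit}.

(2) Both sides are continuous on $\mathbb H_q$. So we may assume that $U\in\mathbb V_q$ has smooth fluid part, and we extend it to the family $TU$ of Lemma \ref{fit} with $q_*=q$. For smooth families $\Phi_1,\Phi_2$ and $V\in\mathbb V_q$, the transport theorem gives
\[
D_{V_\B}\la\Phi_1,\Phi_2\ra=\N(\Phi_1,V;\Phi_2)+\N(\Phi_2,V;\Phi_1)+\int_\F(\phi_1\cdot\phi_2)\dv v .
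\]
Put $j=\frac12\int_{\partial\B}\psi^2\,U_\B\cdot\nu$. Differentiating $\la W,W\ra=1$ along $U$ gives $\N(W,U;W)=0$. Next we differentiate $\la TU,W\ra=0$ along $W$. By (1) and the identity $\int_\F(u\cdot w)\dv w=-j$, this gives $\N(U,W;W)=j-R(U_\B)$. Finally, differentiating $\int_\F\psi^2=1$ along $U$ gives $\int_\F\psi D_{U_\B}\psi=-j$. We add the three identities.

(3) An eigenfunction is a critical point of the Rayleigh quotient. Hence $D_\zeta\omega^2$ is the derivative of $\|G\psi\|^2-\omega^2\int_\F\psi^2$ with $\omega$ and the extension of $\psi$ held fixed. The solid part of $\|G\psi\|^2$ depends only on the trace of $\psi$ in the frame of the body, and this trace varies at the rate $\zeta\cdot\nabla\psi$. By \eqref{G},
\[
D_\zeta\omega^2=\int_{\partial\B}\big(|\nabla\psi|^2-\omega^2\psi^2\big)\zeta\cdot\nu-2\int_{\partial\B}(\zeta\cdot\nabla\psi)\,(G\psi)_\B\cdot\nu=-2\omega^2R(\zeta).\qedhere
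\]
\end{proof}

\section{Proofs of the intermediate results}\label{sec4}

\subsection{Compactness of the potential energy}

\begin{proof}[Proof of Proposition \ref{pot}]
We work on a chart interval $I$. A tilde denotes composition with $X=X_{q_\e(t)}$. Let $\Delta$ be the Neumann Laplacian of $\F_*$, and let $0=\kappa_0<\kappa_1\le\dots$ be the eigenvalues of $-\Delta$. Let $\Pi_N$ be the projection onto the eigenfunctions with indices $0,\dots,N$. Throughout the proof, $o(1)$ refers to $\e\to0$ with $N$ fixed.

\underline{Step 1: The test function.}
Fix a smooth nondecreasing $\beta$ with $\beta'\le1$, such that $\beta(\rho)=\rho-1$ on $[0,3/2]$ and $\beta$ is constant on $[2,\infty)$. Write $\beta_\e=\beta(\rho_\e)$. This function is bounded and tends to zero in $L^\infty_tL^s_x$ for every $s<\infty$. Put
\[
\phi_*=\nabla\Delta^{-1}(I-\Pi_N)\tilde\beta_\e,\qquad \phi=T_{q_\e}\phi_*,\qquad\Phi_\B=0 .
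\]
Then $\Phi(t)\in\mathbb V_{q_\e(t)}$, the divergence of $\phi$ is bounded, and $\phi_*\to0$ in $L^\infty_tW^{1,s}_x$ for every $s<\infty$.

By \eqref{cont}, we have $\partial_t\tilde\beta_\e=-\dv(\tilde\beta_\e a_\e)+\tilde\ell_\e$, tested up to the boundary. Here
\[
a_\e=(\nabla X)^{-1}(\tilde u_\e-\partial_tX)\ \text{ is bounded in }L^2_tL^6_x,\qquad
\ell_\e=\big(\beta_\e-\rho_\e\beta'(\rho_\e)\big)\dv u_\e\ \text{ is bounded in }L^2_tL^2_x .
\]
Since $\gamma>3/2$, we can fix $s_0\in(2,6)$ such that $\rho_\e u_\e$ is bounded in $L^2_tL_x^{s_0'}$. The operator $\nabla\Delta^{-1}\dv$ is bounded on $L^{s_0}(\F_*)$ by \cite{FM}, and $\tilde\beta_\e a_\e\to0$ in $L^2_tL^{s_0}_x$. Therefore
\begin{equation}\label{dt}
\partial_t\phi_*=y_\e+o(1)\ \text{ in }L^2_tL^{s_0}_x,\qquad y_\e=\nabla\Delta^{-1}(I-\Pi_N)\tilde\ell_\e .
\end{equation}
The field $y_\e$ satisfies $\|y_\e\|_{L^2_tL^2_x}\le C\kappa_{N+1}^{-1/2}$ and $\|y_\e\|_{L^2_tL^6_x}\le C$, with $C$ independent of $N$.

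For $0\le\theta\in C_c^\infty(I)$, the field $\theta\Phi$ may be used in \eqref{mom}. To see this, regularize $(I-\Pi_N)\tilde\beta_\e$ by the Neumann heat semigroup and by mollification in time. This produces test functions with uniformly bounded divergence, so the pressure term converges by dominated convergence. The other terms converge by the bounds above, since $\rho_\e|u_\e|^2\in L^1_tL^s_x$ for some $s>1$.

\underline{Step 2: The terms without pressure.}
The viscous term, the convective term and the term with $\theta'$ are $o(1)$. So is the term in which $\partial_t$ falls on $T_{q_\e}$. By \eqref{dt} and \eqref{small}, the remaining term is
\[
\iint\theta\,\rho_\e u_\e\cdot T_{q_\e}y_\e+o(1)=\iint\theta\, u_\e\cdot T_{q_\e}y_\e+o(1),
\]
and its modulus is at most $C\kappa_{N+1}^{-1/2}+o(1)$.

\underline{Step 3: The pressure term.}
Put $\pi_\e=(p(\rho_\e)-p(1))/\e$ and $s_\e=\beta_\e/\e$. At a fixed time, the pressure term equals
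\[
\int_{\F_\e}\pi_\e s_\e-\int_{\F_*}\tilde\pi_\e\,\Pi_N\tilde s_\e .
\]
By \eqref{ess} and \eqref{energy}, both $\pi_\e-\hat r_\e$ and $s_\e-\hat r_\e$ tend to zero in $L^\infty_tL^1_x$. So the second integral is $\|\Pi_N(\hat r_\e\circ X)\|^2+o(1)$. Outside $\mathcal O_\e$ we have $\pi_\e s_\e=(1+O(\sqrt\e))\hat r_\e^2$. On $\mathcal O_\e$ we use $(p(\rho)-p(1))\beta(\rho)\ge c\,\mathcal H(\rho)$, which holds for all $\rho\ge0$. Together with Step 2, this yields
\[
\limsup_{\e\to0}\int_I\theta\Big(\|(I-\Pi_N)(\hat r_\e\circ X)\|^2+c\,\e^{-2}\int_{\mathcal O_\e}\mathcal H(\rho_\e)\Big)dt\le C_\theta\,\kappa_{N+1}^{-1/2}.
\]
The bracket is bounded uniformly in $t$, $\e$ and $N$. Hence the left-hand side tends to zero as $N\to\infty$ also for $\theta=1$.

\underline{Step 4: Conclusion.}
The first assertion follows, because $\e^{-2}\mathcal H(\rho_\e)=\frac12(1+O(\sqrt\e))\hat r_\e^2$ outside $\mathcal O_\e$. Since $\e$ runs through a sequence, we can also choose $N_j$ such that
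\[
\sup_\e\int_I\|(I-\Pi_{N_j})(\hat r_\e\circ X)\|^2\,dt\le\delta\,8^{-j}\qquad(j\ge1).
\]
Outside a set of times of measure $\delta$, the function $\hat r_\e\circ X$ then lies in the compact set
\[
\{f:\ \|f\|\le C,\ \|(I-\Pi_{N_j})f\|\le2^{-j}\text{ for all }j\}.
\]
Finally, $(q,f)\mapsto f\circ X_q^{-1}$, extended by zero, is continuous into $L^2(\Omega)$.
\end{proof}

\subsection{The limit measure}

\begin{proof}[Proof of Proposition \ref{young}]
Take a sequence in $\Sigma_L$ whose positions converge. By \eqref{korn}, its pull-backs under $T_q$ have a subsequence that converges weakly in $H^1$ and strongly in $L^2$. The form $b$ is lower semicontinuous along such a subsequence. Thus $\Sigma_L$ is compact, and $b(V,\Phi(q))$ is continuous on $\Sigma_L$ for each smooth family $\Phi$.

By \eqref{energy}, the pair $(q_\e,U_\e)$ lies outside $\Sigma_L$ for a total time of at most $C/L$. With Proposition \ref{pot}, this shows that $(\hat r_\e,U_\e)$ is tight. Prokhorov's theorem for Young measures \cite{CRV} gives a subsequence and measures $\mathbb P_t$ such that \eqref{Y} holds for bounded continuous $f$. It also gives the usual lower semicontinuity for nonnegative lower semicontinuous $f$. We apply the latter to $b(V,V)$, extended by $+\infty$ outside $\mathbb V_q$. It follows that $V\in\mathbb V_{q(t)}$ almost surely and that $\int_0^T\E_t\,b(V,V)\,dt<\infty$.

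For a general $f$ as in the statement, truncate $f$ and extend it continuously from $\{(q,V)\in\Sigma_L\}$ by Tietze's theorem. Then let $L$ and the level of truncation tend to infinity. This proves \eqref{Y}.

The properties of $r$ follow from \eqref{ess} and the conservation of mass. By \eqref{small} and Proposition \ref{pot}, the energy in \eqref{energy} differs from $\frac12(\|\hat r_\e\|^2+\|U_\e\|^2)$ by a function that tends to zero in $L^1(0,T)$. This gives the almost sure bound and \eqref{Yen}.
\end{proof}

\subsection{Invariance under the acoustic flow}

\begin{proof}[Proof of Proposition \ref{struct}]
\underline{Step 1: The solenoidal part does not oscillate.}
On a chart interval, take $\Phi=T_q\Phi_*$ with $\Phi_*$ solenoidal and $\phi_*$ smooth. The pressure term in \eqref{momfit} vanishes, and the other terms are bounded in $L^2_t$. So the functions $\la M_\e,\Phi(q_\e)\ra$ are precompact for uniform convergence. By \eqref{small} they differ from $\la U_\e,\Phi(q_\e)\ra$ by $o(1)$ in $L^2_t$. It follows that $\la V,\Phi(q(t))\ra$ is almost surely constant for a.e.\ $t$, and that
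\begin{equation}\label{unif}
\la M_\e,\Phi(q_\e)\ra\to\la U,\Phi(q)\ra\qquad\text{uniformly on the interval.}
\end{equation}
By Lemma \ref{fit}, countably many such $\Phi$ are dense among the solenoidal fields. Hence the solenoidal part of $V$ is almost surely constant.

\underline{Step 2: Equations for the acoustic coordinates.}
Take a frame for a set $K$, on an interval where it is defined along $q_\e$, and put
\[
\xi_{\e,k}=\int_{\F_\e}r_\e\,\psi_k(q_\e),\qquad\eta_{\e,k}=\la M_\e,W_k(q_\e)\ra\qquad(k\in K).
\]
Subtract the identity $\frac d{dt}\int_\F\psi=\int_\F\partial_t\psi+\int_{\partial\B}\psi\,U_\B\cdot\nu$ from \eqref{cont} with $\beta(\rho)=\rho$. By \eqref{G}, we find
\[
\frac d{dt}\int_{\F_\e}r_\e\psi=\int_{\F_\e}r_\e\partial_t\psi+\e^{-1}\la M_\e,G\psi\ra .
\]
Together with \eqref{momfit} and Lemma \ref{frame}, this gives
\begin{equation}\label{ode}
\xi_\e'=\e^{-1}\mathsf A(q_\e)\eta_\e+f_\e,\qquad\eta_\e'=-\e^{-1}\mathsf A(q_\e)\xi_\e+g_\e ,
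\end{equation}
where
\[
f_{\e,k}=\int_{\F_\e}r_\e D_{U_{\e,\B}}\psi_k,\qquad
g_{\e,k}=\N(M_\e,U_\e;W_k)+\frac{\gamma-1}{\e^2}\int_{\F_\e}\mathcal H(\rho_\e)\dv w_k-b(U_\e,W_k).
\]
The vectors $\xi_\e,\eta_\e$ are uniformly bounded, and $f_\e,g_\e$ are bounded in $L^2_t$. By \eqref{small}, \eqref{ess} and Proposition \ref{pot}, these four vectors differ by $o(1)$ in $L^1_t$ from the values at $(q_\e,\hat r_\e,U_\e)$ of
\begin{equation}\label{fg}
\begin{gathered}
\xi_k=\int_\F r\psi_k,\qquad\eta_k=\la V,W_k\ra,\qquad f_k=\int_\F rD_{V_\B}\psi_k,\\
g_k=\N(V,V;W_k)+\frac{\gamma-1}2\int_\F r^2\dv w_k-b(V,W_k).
\end{gathered}
\end{equation}

\underline{Step 3: Invariance.}
For $\chi\in C^1_c(\R^{2|K|})$, the function $\e\frac d{dt}\chi(\xi_\e,\eta_\e)$ tends to zero in the sense of distributions. By \eqref{ode} and \eqref{Y},
\[
\E_t\big[\nabla_\xi\chi\cdot\mathsf A(q(t))\eta-\nabla_\eta\chi\cdot\mathsf A(q(t))\xi\big]=0\qquad\text{for a.e.\ }t .
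\]
By separability, the exceptional set can be taken independent of $\chi$. Applying the identity to $\chi$ composed with the flow of $(\xi,\eta)'=(\mathsf A\eta,-\mathsf A\xi)$, we see that the law of $(\xi,\eta)$ is invariant under this flow.

At each $t$, the set $\{1,\dots,N\}$ is isolated for infinitely many $N$, and countably many frames cover all these cases. Now pass to the modes at $q(t)$ and put $z_k=\xi_k+i\eta_k$. We conclude that, for a.e.\ $t$,
\[
(z_k)_{k\ge1}\quad\text{and}\quad(e^{-i\omega_ks}z_k)_{k\ge1}\quad\text{have the same law for all }s\in\R .
\]
Hence a monomial in the $z_k$ and $\bar z_k$ has mean zero unless its frequencies add up to zero. This proves the statement on triple products. It also gives $\E_tz_k=0$, so $U(t)$ is the solenoidal part of $V$.

Finally, $\E_tz_kz_l=0$ for all $k,l$, and $\E_tz_k\bar z_l=0$ if $\omega_k\ne\omega_l$. Therefore $\E_t\xi_k\xi_l=\E_t\eta_k\eta_l=\frac12\operatorname{Re}\E_tz_k\bar z_l$. This matrix is symmetric, nonnegative and block diagonal with respect to the eigenspaces. Diagonalizing each block gives \eqref{cov}.
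\end{proof}

\section{Proof of the main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
\underline{Step 1: Convergence.}
The convergence of $\rho_\e$ is in \eqref{small}. Taking $f$ linear in $V$ in \eqref{Y}, we get $U_\e\rightharpoonup U$ and $U_{\e,\B}\rightharpoonup U_\B$. The latter gives $\partial_tq=U_\B\circ q$. By \eqref{Yen} and Jensen's inequality, $U(t)\in\mathbb V_{q(t)}$ for a.e.\ $t$. The weak continuity of $U$ and its initial value follow from \eqref{unif}.

\underline{Step 2: Recovery of the momentum equation.}
On a chart interval, take $\Phi=T_q\Phi_*$ with $\Phi_*$ solenoidal and $\phi_*$ smooth. By \eqref{small}, we may replace $M_\e$ by $U_\e$ on the right-hand side of \eqref{momfit}. Then \eqref{Y} and \eqref{unif} give
\[
\frac d{dt}\la U,\Phi(q)\ra=\E_t\,\N(V,V;\Phi)-b(U,\Phi).
\]
The form $\N(\cdot,\cdot\,;\Phi)$ is bounded on $\mathbb H_q\times\mathbb H_q$. So \eqref{cov} and Lemma \ref{ident}(1) yield
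\[
\E_t\,\N(V,V;\Phi)=\N(U,U;\Phi)+\sum_kE_k\,\N(W_k,W_k;\Phi)=\N(U,U;\Phi)+\sum_kE_kR_k(\Phi_\B).
\]
In particular, the last sum is measurable in $t$. Since $\partial_t\Phi=D_{U_\B}\Phi$ along the limit path, this is \eqref{limit} for $\Phi(q(t))$.

Now let $\Phi$ be a general solenoidal test function. By a partition of unity, we may assume that it is supported in a chart interval. The piecewise linear interpolants in time of $T_{q(t)}^{-1}\Phi(t)$ are finite sums of terms $\theta(t)\Phi_*$ with $\Phi_*$ as above. They converge in $W^{1,1}_tC^1_x$, so \eqref{limit} holds for $\Phi$.

\underline{Step 3: Recovery of the energy inequality.}
By Proposition \ref{struct}, the first term of \eqref{Yen} equals $\frac12\|U\|^2+\sum_kE_k$. For $V\in\mathbb V_q$, we have $\omega_k\eta_k=-\int_\F\psi_k\dv v$, and hence $\sum_k\omega_k^2\eta_k^2=\|\dv v\|^2$. By elliptic regularity, the $H^1$ norm of a finite sum $\sum\eta_kW_k$ is at most $C(\sum\omega_k^2\eta_k^2)^{1/2}$. So the series for $V'$ converges in $L^2(\mathbb P_t;\mathbb V_{q(t)})$. Then \eqref{cov} gives
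\[
\E_t\,b(V,V)=b(U,U)+\sum_kd_kE_k ,
\]
and \eqref{limen} follows.

\underline{Step 4: The energy of a group of modes.}
We may assume that one frame for $K$ is defined along $I$. Put $e_\e=\frac12(|\xi_\e|^2+|\eta_\e|^2)$. Since $\mathsf A$ is symmetric, the singular terms in \eqref{ode} cancel:
\[
e_\e'=\xi_\e\cdot f_\e+\eta_\e\cdot g_\e .
\]
The right-hand side is bounded in $L^2(I)$. So $e_\e$ converges uniformly, and by \eqref{Y} and \eqref{cov} its limit is $E_K$. This also gives the value of $E_K(0)$.

To pass to the limit in $e_\e'$, truncate the functions $\xi_k,\eta_k$ of \eqref{fg} at a level above the uniform bound for $\xi_\e,\eta_\e$ and above $\sqrt{2\mathcal E_0}$. At $(q_\e,\hat r_\e,U_\e)$, the truncated functions differ from $\xi_\e,\eta_\e$ by bounded errors that tend to zero in measure. The values of $f_k,g_k$ there are equi-integrable, and the truncation is inactive $\mathbb P_t$-almost surely. Thus \eqref{Y} gives
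\[
E_K'=\sum_{k\in K}\E_t\big[\xi_kf_k+\eta_kg_k\big].
\]
This sum does not change if the frame is multiplied by a constant orthogonal matrix. For a given $t$, we may therefore assume that the frame agrees at $q(t)$ with the modes of Proposition \ref{struct}.

We insert $V=U+V'$ and sort the terms by their degree in $(r,V')$. The linear terms have mean zero. By \eqref{cov}, we have $\E_t[\xi_kr]=E_k\psi_k$ and $\E_t[\eta_kV']=E_kW_k$. So the quadratic terms contribute
\[
\sum_{k\in K}E_k\Big(\int_\F\psi_kD_{U_\B}\psi_k+\N(U,W_k;W_k)+\N(W_k,U;W_k)-d_k\Big)=-\sum_{k\in K}E_k\big(R_k(U_\B)+d_k\big),
\]
by Lemma \ref{ident}(2). The cubic terms contribute
\[
\Theta_K=\sum_{k\in K}\E_t\Big[\xi_k\int_\F rD_{V'_\B}\psi_k+\eta_k\,\N(V',V';W_k)+\frac{\gamma-1}2\,\eta_k\int_\F r^2\dv w_k\Big].
\]
This is bounded, because $\mathbb P_t$ is supported in a fixed ball. By dominated convergence, $\Theta_K$ is a limit of finite linear combinations of third moments, each with one index in $K$. By Proposition \ref{struct}, all these moments vanish if $K$ is not resonant. This proves \eqref{law}. The right-hand side of \eqref{law} is bounded, so $E_K$ is Lipschitz.
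\end{proof}

For the second theorem we need the following spectral fact, which we prove at the end of the section. It agrees with the formal prediction of \cite{Gorkov} that a small incompressible particle of the same density as the fluid is driven towards the pressure nodes.

\begin{proposition}\label{ball}
Let the first positive Neumann eigenvalue of $\Omega$ be simple. Let the body be a ball of radius $\delta$ with $\rho_\B=1$. If $\delta$ is small enough, there is a position at which $\omega_1$ is simple and $D\omega_1\ne0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{fail}]
\underline{Step 1: The energy stays in one mode.}
By Theorem \ref{main}(3) with $K=\{k\}$, we have $E_k(t)=\mathcal E_0+O(t)$. Hence \eqref{limen} gives, for a.e.\ small $t$,
\begin{equation}\label{rest}
\|U(t)\|^2+\sum_{l\ne k}E_l(t)+\int_0^tb(U,U)\le Ct .
\end{equation}
By weak continuity, the bound on $\|U(t)\|$ holds for all small $t$.

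\underline{Step 2: The initial acceleration.}
Take $q_*=q_0$. Let $\Phi_*$ equal $\nabla\Psi_\zeta$ in the fluid and $\zeta$ in the body. This field is solenoidal, and we use $\Phi=T_{q(t)}\Phi_*$ in \eqref{limit}. By \eqref{rest} and Lemma \ref{ident}(1), the convective term and the modes $l\ne k$ contribute $O(t^2)$ after integration in time. By \eqref{had}, the mode $k$ contributes $-t\,\mathcal E_0D_\zeta\log\omega_k(q_0)+O(t^2)$.

In $b(U,\Phi)$ we move the derivative from $u$ to the smooth field $\phi$. The trace inequality and \eqref{korn} give
\[
|b(U,\Phi)|\le C\big(\|U\|+\|u\|_{L^2(\partial\F)}\big)\le C\|U\|^{1/2}\,b(U,U)^{1/4}.
\]
By \eqref{rest} and H\"older's inequality, the integral of this over $(0,t)$ is $O(t^{5/4})$.

It remains to compute the left-hand side of \eqref{limit}. The field $Z=T_{q(t)}^{-1}U(t)$ is solenoidal at the position $q_0$. Therefore
\[
\int_{\F(0)}z\cdot\nabla\Psi_\zeta=\int_{\partial\B(0)}\Psi_\zeta\,Z_\B\cdot\nu=\int_{\F(0)}\nabla\Psi_{Z_\B}\cdot\nabla\Psi_\zeta ,
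\]
that is, $\la Z,\Phi_*\ra=\mathcal M(Z_\B,\zeta)$. Since $|q(t)-q_0|\le Ct$ and $\|U(t)\|\le Ct^{1/2}$, it follows that
\[
\la U,\Phi\ra(t)=\mathcal M(U_\B(t),\zeta)+O(t^{3/2}).
\]
This proves \eqref{acc}.

\underline{Step 3: Conclusion.}
At the positions given by Proposition \ref{ball}, formula \eqref{acc} shows that $U_\B(t)\ne0$ for small $t>0$. For the incompressible system, the energy inequality and $U(0)=0$ force $U\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ball}]
Let $\Lambda_1<\Lambda_2$ be the first two positive Neumann eigenvalues of $\Omega$, and let $\psi^0$ be a normalized eigenfunction for $\Lambda_1$. Choose $h_0,h_1\in\Omega$ with $\psi^0(h_0)=0$ and $\psi^0(h_1)\ne0$, and a smooth path in $\Omega$ that joins them. We place the centre $h$ of the ball on this path. All constants below are independent of $h$ and $\delta$.

\underline{Step 1: Upper bound.}
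Since $\rho_\B=1$, the field $G\psi^0$ is the $L^2(\Omega)$ projection of $\nabla\psi^0$ onto $\mathbb H_q$. Hence $\|G\psi^0\|^2\le\Lambda_1$. Also
\[
\min_{c\in\R}\int_\F(\psi^0-c)^2\ge1-C\int_\B(\psi^0)^2 .
\]
By the Rayleigh principle, $\omega_1^2(h)\le\Lambda_1+C\delta^3$ along the path, and $\omega_1^2(h_0)\le\Lambda_1+C\delta^5$.

\underline{Step 2: A comparison field.}
Let $f=\sum c_k\psi_k$, with $\sum c_k^2=1$, involve only modes with $\omega_k^2\le\Lambda_2$. Extend $f$ by zero to $\B$. The field $\Phi_f=-\sum c_kW_k/\omega_k$ has divergence $f$ in $\Omega$ and is orthogonal to the solenoidal fields. So it has the least norm among the fields in $\mathbb H_q$ with divergence $f$ and zero normal trace on $\partial\Omega$.

We build a competitor. The Sobolev constant of $\Omega\setminus\overline{B_\delta(h)}$ is bounded independently of $\delta$, so $\|f\|_{L^6}\le C$. Let $\Delta$ now be the Neumann Laplacian of $\Omega$. The field $Y=\nabla\Delta^{-1}f$ is bounded in $W^{1,6}(\Omega)\subset C^{1/2}(\overline\Omega)$, and it is divergence free in $\B$.

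Define $Z=Y(h)-Y$ in $\B$, and $Z=0$ outside $B_{2\delta}(h)$. In the shell between them, let $Z$ be the gradient of the harmonic function for which the normal component of $Z$ is continuous across both spheres. This Neumann problem is solvable because $\dv Y=0$ in $\B$. By scaling, $\|Z\|^2\le C\delta^4$. The field $Z$ is divergence free in $\Omega$, so it is orthogonal to the gradient $Y$. The sum $Y+Z$ is constant in $\B$ and is an admissible competitor. With $a=\int_\Omega f\psi^0$, we obtain
\begin{equation}\label{cmp}
\sum_k\frac{c_k^2}{\omega_k^2}=\|\Phi_f\|^2\le\|Y\|^2+C\delta^4\le\frac{a^2}{\Lambda_1}+\frac{1-a^2}{\Lambda_2}+C\delta^4 .
\end{equation}

\underline{Step 3: Lower bounds.}
If $\omega_2^2\le\Lambda_2$, we can choose $f$ in the span of $\psi_1,\psi_2$ with $a=0$. Then \eqref{cmp} gives $\omega_2^2\ge\Lambda_2-C\delta^4$. By Step 1, $\omega_1$ is therefore simple along the whole path if $\delta$ is small. By Lemma \ref{frame}, it is smooth there.

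Now take $h=h_1$ and $f=\psi_1$. By the Cauchy--Schwarz inequality, $a^2\le\int_\F(\psi^0)^2\le1-c\delta^3$. So \eqref{cmp} gives $\omega_1^2(h_1)\ge\Lambda_1+c'\delta^3$ with $c'>0$. For small $\delta$ this exceeds $\omega_1^2(h_0)$. Hence $\omega_1$ has a nonzero derivative at some point of the path.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} {\sc Z.~Artstein and A.~Vigodner}, {\em Singularly perturbed ordinary differential equations with dynamic limits}, Proc. Roy. Soc. Edinburgh Sect. A, 126 (1996), pp.~541--569.

\bibitem{BDN} {\sc K.~Bhandari, I.~A. Djebour, and \v{S}.~Ne\v{c}asov\'a}, {\em Maximal regularity for a compressible fluid-structure interaction system with Navier-slip boundary conditions}, arXiv:2604.00973 (2026).

\bibitem{BS} {\sc F.~A. Bornemann and C.~Sch\"utte}, {\em Homogenization of Hamiltonian systems with a strong constraining potential}, Phys. D, 102 (1997), pp.~57--77.

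\bibitem{CRV} {\sc C.~Castaing, P.~Raynaud de Fitte, and M.~Valadier}, {\em Young measures on topological spaces}, Kluwer, Dordrecht, 2004.

\bibitem{CPV} {\sc C.~Conca, J.~Planchard, and M.~Vanninathan}, {\em Fluids and periodic structures}, Wiley and Masson, 1995.

\bibitem{Euler} {\em Convergence to Euler flow for a compressible fluid coupled to a rigid body with Navier-slip condition}, arXiv:2612.13246 (2026).

\bibitem{DG} {\sc B.~Desjardins and E.~Grenier}, {\em Low Mach number limit of viscous compressible flows in the whole space}, Proc. R. Soc. Lond. A, 455 (1999), pp.~2271--2279.

\bibitem{DGLM} {\sc B.~Desjardins, E.~Grenier, P.-L. Lions, and N.~Masmoudi}, {\em Incompressible limit for solutions of the isentropic Navier--Stokes equations with Dirichlet boundary conditions}, J. Math. Pures Appl., 78 (1999), pp.~461--471.

\bibitem{FKMN} {\sc E.~Feireisl, O.~Kreml, V.~M\'acha, and \v{S}.~Ne\v{c}asov\'a}, {\em On the low Mach number limit of compressible flows in exterior moving domains}, J. Evol. Equ., 16 (2016), pp.~705--722.

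\bibitem{FKNNS} {\sc E.~Feireisl, O.~Kreml, \v{S}.~Ne\v{c}asov\'a, J.~Neustupa, and J.~Stebel}, {\em Incompressible limits of fluids excited by moving boundaries}, SIAM J. Math. Anal., 46 (2014), pp.~1456--1471.

\bibitem{FN} {\sc E.~Feireisl and A.~Novotn\'y}, {\em Singular limits in thermodynamics of viscous fluids}, 2nd ed., Birkh\"auser, Cham, 2017.

\bibitem{FRZ} {\sc E.~Feireisl, A.~Roy, and A.~Zarnescu}, {\em On the motion of a nearly incompressible viscous fluid containing a small rigid body}, J. Nonlinear Sci., 33 (2023).

\bibitem{FM} {\sc D.~Fujiwara and H.~Morimoto}, {\em An $L_r$-theorem of the Helmholtz decomposition of vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA, 24 (1977), pp.~685--700.

\bibitem{GVH} {\sc D.~G\'erard-Varet and M.~Hillairet}, {\em Existence of weak solutions up to collision for viscous fluid-solid systems with slip}, Comm. Pure Appl. Math., 67 (2014), pp.~2022--2075.

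\bibitem{Gorkov} {\sc L.~P. Gor'kov}, {\em On the forces acting on a small particle in an acoustical field in an ideal fluid}, Soviet Phys. Dokl., 6 (1962), pp.~773--775.

\bibitem{Henry} {\sc D.~Henry}, {\em Perturbation of the boundary in boundary-value problems of partial differential equations}, Cambridge University Press, 2005.

\bibitem{IW} {\sc A.~Inoue and M.~Wakimoto}, {\em On existence of solutions of the Navier--Stokes equation in a time dependent domain}, J. Fac. Sci. Univ. Tokyo Sect. IA, 24 (1977), pp.~303--319.

\bibitem{Kato} {\sc T.~Kato}, {\em Perturbation theory for linear operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{King} {\sc L.~V. King}, {\em On the acoustic radiation pressure on spheres}, Proc. R. Soc. Lond. A, 147 (1934), pp.~212--240.

\bibitem{LW} {\sc Q.~Li and E.~Wiedemann}, {\em Weak-strong uniqueness for a rigid body immersed in an inviscid compressible fluid}, arXiv:2603.03151 (2026).

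\bibitem{LM} {\sc P.-L. Lions and N.~Masmoudi}, {\em Incompressible limit for a viscous compressible fluid}, J. Math. Pures Appl., 77 (1998), pp.~585--627.

\bibitem{LMN} {\sc Y.~Liu, S.~Mitra, and \v{S}.~Ne\v{c}asov\'a}, {\em Weak solutions and singular limits for a compressible fluid-structure interaction problem with slip boundary conditions}, SIAM J. Math. Anal.

\bibitem{MS} {\sc G.~M\'etivier and S.~Schochet}, {\em Averaging theorems for conservative systems and the weakly compressible Euler equations}, J. Differential Equations, 187 (2003), pp.~106--183.

\bibitem{NRRS} {\sc \v{S}.~Ne\v{c}asov\'a, M.~Ramaswamy, A.~Roy, and A.~Schl\"omerkemper}, {\em Motion of a rigid body in a compressible fluid with Navier-slip boundary condition}, J. Differential Equations, 338 (2022), pp.~256--320; numbering as in arXiv:2103.08762.

\bibitem{Ray} {\sc Lord Rayleigh}, {\em On the pressure of vibrations}, Philos. Mag., 3 (1902), pp.~338--346.

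\bibitem{Takens} {\sc F.~Takens}, {\em Motion under the influence of a strong constraining force}, in Global theory of dynamical systems, Lecture Notes in Math. 819, Springer, 1980, pp.~425--445.

\end{thebibliography}

\end{document}
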